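\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\overline{\mathcal{C}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\id}{\mathrm{id}}
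\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Ra}{\mathrm{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\title[The Ramond sector and $N=1$ fusion rules]{The Ramond sector and the fusion rules of $N=1$ super Virasoro tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69, 17B68, 17B37, 18M15}

\begin{document}

\begin{abstract}
Let $V$ be the universal $N=1$ super Virasoro vertex operator superalgebra of arbitrary central charge $c$. We prove that a Ramond $V$-module is $C_1$-cofinite if and only if it is $C_1$-cofinite for the even subalgebra, if and only if it has finite length and no Verma composition factor. We show that the $C_1$-cofinite Neveu-Schwarz and Ramond modules form a braided $\ZZ/2\ZZ$-crossed tensor category, which is rigid exactly when $c$ is not a minimal model central charge. We then decompose the tensor products of simple modules into indecomposables, in both sectors and for every $c$. The answer is governed by two embeddings of the representation category of quantum $\mathfrak{sl}_2$, after the minimal model modules, if there are any, have been factored out.
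\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vertex operator superalgebra has two sectors of representations: the untwisted, or Neveu-Schwarz (NS), modules and the parity-twisted, or Ramond, modules. Superconformal field theory uses both, and fusion mixes them. The expected structure is that of a braided $\ZZ/2\ZZ$-crossed tensor category. McRae \cite{Mc1} constructs such categories from tensor categories for the fixed-point subalgebra, and there are now general existence theorems for strongly rational and for $C_2$-cofinite vertex operator algebras \cite{Xu,Ri}. Less is known without $C_2$-cofiniteness; see \cite{Hu2,Ta} for partial general results and \cite{ALY} for the Heisenberg algebra.

Our subject is the universal $N=1$ super Virasoro vertex operator superalgebra $V=\mathcal{S}(c,0)$, which is never $C_2$-cofinite. Write
\[
c=\tfrac{15}{2}-3(t+t^{-1}),\qquad t\in\CC^\times.
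\]
If $t$ is rational, write $t=\pm p/q$ with $p,q\in\ZZ_{\geq1}$, $p-q\in2\ZZ$ and $\gcd(\frac{p-q}{2},q)=1$. We call $c$ \emph{minimal} if $t>0$ and $p,q\geq2$. These are the central charges at which $V$ is not simple.

Creutzig, McRae, Orosz Hunziker and Yang \cite{CMOY} proved that the $C_1$-cofinite NS modules are the finite-length modules without Verma composition factors, and deduced that they form a braided tensor category. They found its fusion rules for $t\notin\QQ$ and for $t=1$. They also conjectured that it is rigid whenever $c$ is not minimal, and this now follows from a general theorem in \cite{Mc2}. Among the problems left open in \cite{CMOY} are the extension to the Ramond sector, the fusion rules for the other rational $t$, and the relation to quantum groups. We address these three problems.

Our first result extends the main theorem of \cite{CMOY} to the Ramond sector and to the even subalgebra $V^{\bar0}$.

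\begin{theorem}[Theorem \ref{thm:finite}]\label{intro:finite}
Let $c\in\CC$, and let $W$ be a grading-restricted generalized NS or Ramond $V$-module. The following are equivalent:
\begin{enumerate}
\item $W$ is $C_1$-cofinite.
\item $W$ is $C_1$-cofinite as a $V^{\bar0}$-module.
\item $W$ has finite length, and none of its composition factors is a Verma module.
\end{enumerate}
\end{theorem}

Let $\cO(V)$ be the direct sum of the categories of NS and Ramond modules with these properties. The next theorem gives the crossed structure predicted in \cite[Section 1]{CMOY}. Its rigidity statement uses \cite{Mc2}.

\begin{theorem}[Theorem \ref{thm:crossed}]
For every $c$, the category $\cO(V)$ is a locally finite abelian braided $\ZZ/2\ZZ$-crossed tensor category. It is rigid if and only if $c$ is not minimal. For $c\neq0$, it is tensor equivalent to the category of all $C_1$-cofinite $V^{\bar0}$-modules.
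\end{theorem}

Fusion rules are simplest for $\tV=V\otimes F$, where $F$ is one free fermion. This change does not affect the NS sector, and Proposition \ref{prop:graded} translates the Ramond rules back to $V$. Let $t$ be rational. Apart from minimal model modules and up to parity, the simple $C_1$-cofinite $\tV$-modules are the modules $\sL_{r,s,n}$ of \eqref{eq:L}, where $1\leq r\leq q$, $1\leq s\leq p$ and $n\geq0$. Let $\cQ_\pm$ be the category of finite-dimensional weight modules for Lusztig's quantum $\mathfrak{sl}_2$ at
\[
\zeta_\pm=e^{\pi i(t^{\pm1}+1)/2}.
\]

\begin{theorem}[Theorems \ref{thm:quantum} and \ref{thm:fusion}]\label{intro:fusion}
Let $t\in\QQ^\times$.
\begin{enumerate}
\item There are fully faithful exact tensor functors from $\cQ_+$ and $\cQ_-$ to $\cO(\tV)$ if $c$ is not minimal, and to the Serre quotient of $\cO(\tV)$ by the minimal model modules if $c$ is minimal.
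\item With the index sets $I_\ell(r,r')$ of \eqref{eq:I},
\[
\sL_{r,s,n}\bt\sL_{r',s',n'}\cong\bigoplus_{i\in I_q(r,r')}\ \bigoplus_{j\in I_p(s,s')}\ \bigoplus_{\substack{k=|n-n'|\\ k+n+n'\ \mathrm{even}}}^{n+n'}\sP_{i,j,k},
\]
where $\sP_{i,j,k}$, defined in \eqref{eq:P}, is indecomposable with head $\sL_{\min(i,2q-i),\min(j,2p-j),k}$.
\item The tensor product of $\sL_{r,s,n}$ with a minimal model module is zero, and two minimal model modules fuse as in the minimal model.
\end{enumerate}
\end{theorem}

The proof also covers irrational $t$, and it recovers the NS fusion rules of \cite{CMOY}. When $t$ is an odd integer, the image of $\cQ_-$ contains every simple object up to parity. This is an $N=1$ counterpart of results for the Virasoro algebra at central charge $13-6p-6p^{-1}$ \cite{MY,GN}. For odd $t\geq3$, Nakano \cite{Na} has found the fusion rules of the related super triplet algebra. For $t\in\QQ_{>0}$, Canagasabey and Ridout \cite{CR} studied fusion of Kac modules in both sectors, using a Verlinde formula and explicit computations.

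The obstacle to Theorem \ref{intro:finite} noted in \cite{CMOY} is that maps between Ramond Verma modules can fail to be injective. Our proof does not use Ramond embedding diagrams. We first compare $C_1$-cofiniteness for $V$ and $V^{\bar0}$ by bounding the degree of a correlation function of three odd fields. Huang's theorem \cite{Hu1} then gives a tensor structure before we know anything about lengths. Fusion with a small Ramond module finally transfers finite length from the NS sector. The same small modules satisfy the Kauffman skein relation, which leads to the quantum groups. We indicate the sources of our other techniques where they are used.

Theorem \ref{intro:fusion} describes tensor products of simple modules, but it does not classify the indecomposable objects of $\cO(V)$. It would be interesting to do so. It would also be interesting to induce our functors to the super triplet and super singlet algebras, as is done for the Virasoro algebra in \cite{GN}.

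\section{Preliminaries}

\subsection{The two sectors}

The superalgebra $V$ is generated by $\omega$ and $\tau$, with fields $L(u)=\sum L_nu^{-n-2}$ and $G(u)=\sum G_ru^{-r-3/2}$. The free fermion $F$ is generated by $\psi(u)=\sum\psi_ru^{-r-1/2}$. The $L_n$ satisfy the Virasoro relations with central charge $c$, and
\[
[L_m,G_r]=(\tfrac m2-r)G_{m+r},\quad \{G_r,G_s\}=2L_{r+s}+\tfrac c3(r^2-\tfrac14)\delta_{r+s,0},\quad\{\psi_r,\psi_s\}=\delta_{r+s,0}.
\]
In $\tV=V\otimes F$, the $\psi_r$ supercommute with the $L_n$ and $G_r$. We write $L^F(u)$ for the Virasoro field of $F$.

Throughout, $A$ is $V$ or $\tV$, and $B=A^{\bar0}$. An \emph{$A$-module} is a $\ZZ/2\ZZ$-graded grading-restricted generalized module, either untwisted (sector $\epsilon=0$, with $r\in\frac12+\ZZ$) or parity-twisted (sector $\epsilon=1$, with $r\in\ZZ$). Morphisms are even. We write $\Pi$ for parity reversal, $W'$ for the contragredient, $\overline W$ for the product of the weight spaces, and $Y(v,u)=\sum v_{(n)}u^{-n-1}$.

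In either sector, let $\fa$ be the Lie superalgebra spanned by $1$ and the modes of the generators of $A$. Let $\fa_-$ be spanned by the negative modes, and $\fn$ by the negative modes other than $L_{-1}$ and $G_{-1/2}$. Put
\[
C_1(W)=\mathrm{span}\{v_{(n)}w\mid v\in A_+,\ n\leq-1,\ w\in W\},
\]
where $A_+$ is the part of positive weight. Define $C_1^B(W)$ in the same way using $v\in B_+$. We call $W$ \emph{$C_1$-cofinite} if $\dim W/C_1(W)<\infty$. Let $\cO(A)$ be the direct sum of the categories of $C_1$-cofinite modules in the two sectors.

The functor $W\mapsto W\otimes F$ identifies NS $V$-modules with NS $\tV$-modules. If $W$ is a Ramond $\tV$-module, the operators $L_n$ and $\widetilde G_n=i\sqrt2\,G_n\psi_0$ satisfy the Ramond relations on the space of even vectors killed by all $\psi_n$, $n>0$. By Clifford theory, this identifies Ramond $\tV$-modules with \emph{ungraded} modules for the Ramond algebra. Here $\Pi$ corresponds to changing the sign of the $\widetilde G_n$. An ungraded module $U$ in turn gives a Ramond $V$-module $DU=U\otimes\CC^{1|1}$, on which $G_n$ acts as $\widetilde G_n\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

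\subsection{Verma modules and characters}

Let $M^{\NS}(\lambda)$ be the NS Verma module with an even generator of weight $\lambda^2+\frac c{24}-\frac1{16}$. Let $M^{\Ra}(\lambda)$ be the ungraded Ramond Verma module whose generator has $\widetilde G_0$-eigenvalue $\lambda$, and hence $L_0$-eigenvalue $\lambda^2+\frac c{24}$. Then $M^{\NS}(-\lambda)=M^{\NS}(\lambda)$ and $M^{\Ra}(-\lambda)\cong\Pi M^{\Ra}(\lambda)$. These modules and their parity reversals are the Verma $\tV$-modules. The Ramond Verma $V$-modules are $DM^{\Ra}(\lambda)$ for $\lambda\neq0$, and $M^{\Ra}(0)$ with either of its two gradings. Their simple quotients are obtained from the ungraded ones in the same way.

Choose $\alpha_\pm$ with $\alpha_\pm^2=t^{\pm1}/8$ and $\alpha_+\alpha_-=-1/8$. For $r,s\in\ZZ$, put
\[
\lambda_{r,s}=r\alpha_++s\alpha_-,\qquad \sM_{r,s}=\Pi^{\lfloor(r+s-2)/2\rfloor}M(\lambda_{r,s}),
\]
in the NS sector if $r+s$ is even and in the Ramond sector otherwise. Let $\sS_{r,s}$ be the simple quotient of $\sM_{r,s}$. For even $r+s$, it is the module $\Pi^{(r+s-2)/2}(\mathcal S_{r,s})$ of \cite{CMOY}. The definitions give $\sM_{-r,-s}\cong\sM_{r,s}$, and for $t=\pm p/q$,
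\begin{equation}\label{eq:period}
\sM_{r+q,\,s\pm p}\cong\Pi^{\delta}\sM_{r,s},\qquad\delta=\tfrac12(q\pm p).
\end{equation}

Every $\tV$-module $W$ has a class $[W]$ in the completed Grothendieck group, and $[W]$ is uniquely a locally finite integral combination of classes of Verma modules. Unlike the character, the class records parity. Put
\[
\chi_{r,s}=[\sM_{r,s}]-[\sM_{r,-s}].
\]
Then $\chi_{-r,s}=-\chi_{r,s}$ and $[\tV]=\chi_{1,1}$. For $1\leq r\leq q$, $1\leq s\leq p$ and $n\geq0$, put
\begin{equation}\label{eq:L}
\sL_{r,s,n}=\begin{cases}\sS_{nq+r,\,s}&t<0,\\ \sS_{(n+2)q-r,\,s}&t>0,\end{cases}
\qquad\quad
\chi_{r,s,n}=\sum_{\substack{|j|\leq n\\ j\equiv n\ (2)}}\chi_{r+jq,\,s}.
\end{equation}
For $t\notin\QQ$, we set $p=q=\infty$, allow only $n=0$, and put $\sL_{r,s,0}=\sS_{r,s}$ and $\chi_{r,s,0}=\chi_{r,s}$.

\begin{theorem}[\cite{As,IK}; \cite{Ad,BMRW}]\label{thm:chars}\
\begin{enumerate}
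\item If $c$ is not minimal, then $V$ is simple. If $c$ is minimal, then $V$ has length two, and the simple modules for the simple quotient of $\tV$ are, up to parity, the \emph{minimal model modules} $\sS_{r,s}$ with $0<r<q$ and $0<s<p$.
\item Up to parity, the $\sL_{r,s,n}$ list without repetition the simple $\tV$-modules that are neither Verma modules nor minimal model modules.
\item The character of $\sL_{r,s,n}$ equals that of $\chi_{r,s,n}$, modulo characters of minimal model modules in the same sector.
\end{enumerate}
\end{theorem}

Part (3) restates the irreducible character formulas; see also \cite{Do}. For $t<0$, the sum $\chi_{r,s,n}$ is the usual alternating sum of Verma characters. For $t>0$, that alternating sum is $-\sum\chi_{r+jq,s}$, taken over $|j|>n$ with $j\equiv n\pmod 2$. The sum over all $j\equiv n\pmod 2$ is zero or, up to sign, a minimal model character.

\subsection{Vertex tensor categories}

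Let $\cC_1(B)$ be the category of $C_1$-cofinite grading-restricted generalized $B$-modules. We use the following results.

\begin{theorem}\label{thm:known}\
\begin{enumerate}
\item \cite{Hu1} The category $\cC_1(B)$ has the vertex and braided tensor structure of \cite{HLZ}.
\item \cite{Mi} A lower-bounded $B$-module spanned by the coefficients of an intertwining operator from two objects of $\cC_1(B)$ lies in $\cC_1(B)$.
\item \cite[Theorem 1.4]{Mc2} If $B$ is simple and self-contragredient and $\cC_1(B)$ is closed under contragredients, then $\cC_1(B)$ is rigid.
\item \cite[Theorem 1.2 and Section 3.1]{CMOY} An NS module is $C_1$-cofinite if and only if it has finite length and no Verma composition factor. This holds for every proper quotient of an NS Verma module.
\end{enumerate}
\end{theorem}

\subsection{Quantum \texorpdfstring{$\mathfrak{sl}_2$}{sl2}}\label{sec:qg}

Let $\cQ$ be the category of finite-dimensional weight modules for Lusztig's $U_\zeta(\mathfrak{sl}_2)$, and let $\ell\leq\infty$ be the order of $\zeta^2$. For $\zeta_+$ we have $\ell=q$, and for $\zeta_-$ we have $\ell=p$. The following facts are standard \cite{APW,AT,Os}.

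Let $T_i$ be the indecomposable tilting module of highest weight $i-1$. It is self-dual. The tilting modules form the additive Karoubi envelope of the Temperley-Lieb category on $T_2$ with loop value $-\zeta-\zeta^{-1}$. The Grothendieck ring of $\cQ$ is generated by $[T_2]$.

The simple modules are the $T_r\otimes E_n$ with $1\leq r\leq\ell$ and $n\geq0$ (only $n=0$ if $\ell=\infty$). Here $\dim T_r=r$, and $E_n$ has weights $-n\ell,(2-n)\ell,\ldots,n\ell$. The $E_n$ obey the Clebsch-Gordan rule, and there are no non-split extensions between them unless $\ell=2$.

If $\ell=\infty$, then $\cQ$ is semisimple. Otherwise $T_\ell$ is projective, all projectives are tilting, and every indecomposable projective is a summand of $T_\ell\otimes Y$ for a simple $Y$. For $1\leq i<2\ell$, the head and socle of $T_i\otimes E_n$ are both $T_{\min(i,2\ell-i)}\otimes E_n$. Finally, for $r,r'\leq\ell$ we have $T_r\otimes T_{r'}\cong\bigoplus_{i\in I_\ell(r,r')}T_i$, where $I_\ell(r,r')$ is the set of integers $i\equiv r+r'+1\pmod2$ such that
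\begin{equation}\label{eq:I}
|r-r'|<i<\min(r+r',\,2\ell-r-r')\qquad\text{or}\qquad\ell\leq i<r+r'.
\end{equation}

\section{Tensor categories containing the Ramond sector}

\subsection{\texorpdfstring{$C_1$}{C1}-cofiniteness and the even subalgebra}

\begin{lemma}\label{lem:three}
Let $W$ be an $A$-module, and let $a$ be $\tau$ or, if $A=\tV$, possibly $\psi$. For $n>24$, the coefficient of $u^n$ in $a(u)=Y(a,u)$ maps $W$ into $C_1^B(W)$.
\end{lemma}

\begin{proof}
Let $f\in W'$ be homogeneous and vanish on $C_1^B(W)$. Then
\begin{equation}\label{eq:bounded}
\langle f,Y(v,u)w\rangle\ \text{ contains no positive power of $u$, for all } v\in B,\ w\in W.
\end{equation}
Since $W$ is lower bounded, the exponents in the series $\langle f,a(u)w\rangle$ are bounded above, uniformly in $w$. We may assume that the largest one, $N$, exists and is positive. We must show that $N\leq24$.

For homogeneous $w'\in W$, the series $H(u_1,u_2)=(u_1-u_2)^3\langle f,a(u_1)a(u_2)w'\rangle$ is symmetric, by locality, and homogeneous of some degree $d$. The exponents of $u_1$, hence of $u_2$, are at most $N+3$. So if $H\neq0$, it is a monomial times a homogeneous polynomial of degree $2N+6-d$. In either sector, weak associativity gives
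\[
H(u+y,u)=\sum_{k\geq0}y^k\langle f,Y(a_{(2-k)}a,u)w'\rangle .
\]
The coefficient of $y^k$ is a multiple of $u^{d-k}$, so it vanishes for $k<d$ by \eqref{eq:bounded}. Thus $H$ vanishes to order at least $d$ on the diagonal, and $d\leq2N+6-d$. Consequently,
\begin{equation}\label{eq:two}
\langle f,a(u_1)a(u_2)w'\rangle\ \text{ is zero or has degree at most }N.
\end{equation}

Choose a homogeneous $w$ with $\langle f,a(u)w\rangle=u^N$, and put
\[
P=(u_1u_2u_3)^{3+\epsilon/2}\prod_{i<j}(u_i-u_j)^3\,\langle f,a(u_1)a(u_2)a(u_3)w\rangle .
\]
The last factor is homogeneous of degree at least $N-3$. By \eqref{eq:two}, it contains no power $u_3^m$ with $m<-3$. As $P$ is symmetric, it is therefore a homogeneous polynomial of degree at least $N+15$. It is non-zero, because $\langle f,a(u)w\rangle$ can be recovered from it by taking operator products: $(\tau_{(0)}\tau)_{(1)}\tau=3\tau$ and $(\psi_{(-2)}\psi)_{(1)}\psi=\psi$.

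Now $P(u+y,u,u_3)$ equals
\[
\big((u+y)uu_3\big)^{3+\epsilon/2}(u+y-u_3)^3(u-u_3)^3\sum_{k\geq0}y^k\langle f,Y(a_{(2-k)}a,u)a(u_3)w\rangle .
\]
By \eqref{eq:bounded}, this has degree at most $13$ in $u$. By symmetry, $P$ has degree at most $13$ in each of the directions $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. These form a basis of $\CC^3$, so $N+15\leq\deg P\leq39$.
\end{proof}

\begin{prop}\label{prop:C1}
An $A$-module is $C_1$-cofinite if and only if it is $C_1$-cofinite as a $B$-module, if and only if it is finitely generated over $U(\fn)$.
\end{prop}

\begin{proof}
Let $\mathfrak m\subset\fn$ be the subalgebra spanned by the $L_{-n}$, $n\geq2$, and the odd modes of index at most $-26$. By the PBW theorem, $U(\fn)$ is finitely generated over $U(\mathfrak m)$. A module $W$ is finitely generated over either algebra exactly when its coinvariants are finite dimensional. So it is enough to prove
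\[
\mathfrak mW\subset C_1^B(W)\subset C_1(W)\subset\fn W.
\]
The first inclusion follows from Lemma \ref{lem:three}, and the second is clear.

For the third, let $f\in W'$ vanish on $\fn W$. We show by induction on weight that $\langle f,Y(v,u)w\rangle$ contains only negative powers of $u$ when $v\in A_+$. We may take $v=a_{(-j)}v'$, with $a$ a generator and $j\geq1$. Put $m=-\frac12$ if $a$ is odd and $\epsilon=1$, and $m=0$ otherwise. The Jacobi identity gives
\[
\sum_{i\geq0}\tbinom miu^{m-i}Y(a_{(i-j)}v',u)=\sum_{i\geq0}\tbinom{-j}i\Big((-u)^ia_{(m-j-i)}Y(v',u)\mp(-u)^{-j-i}Y(v',u)a_{(m+i)}\Big).
\]
Apply this to $w$, pair with $f$, and divide by $u^m$. The first terms on the right vanish, since $a_{(m-j-i)}\in\fn$. By induction, the other terms on the right and the terms with $i\geq1$ on the left contain only negative powers of $u$. The remaining term is $\langle f,Y(v,u)w\rangle$.
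\end{proof}

For a $\tV$-module $W$, put $\dim_zW=\sum_h\dim W_{[h]}\,z^{\mathrm{Re}\,h}$. The \emph{rank} of $W$ is the limit of $\dim_zW/\dim_zM$ as $z\to1^-$, if it exists, where $M$ is any Verma module in the same sector. The filtration in the next proof adapts the standard argument for the leading term of a singular vector \cite{As}.

\begin{lemma}\label{lem:rank}
A $C_1$-cofinite $\tV$-module has rank $0$, and so has no Verma subquotient. Every proper quotient of a Verma $\tV$-module is $C_1$-cofinite. In particular, every non-zero submodule of a Verma module has rank $1$.
\end{lemma}

\begin{proof}
If $W$ is $C_1$-cofinite, then $\dim_zW/\dim_zU(\fn)$ stays bounded as $z\to1^-$. For a Verma module this ratio has a pole at $z=1$. This proves the first claim.

The second claim is Theorem \ref{thm:known}(4) in the NS sector. So let $M$ be an ungraded Ramond Verma module with generator $x$, and drop the fermion and the tildes. Then $M=\bigoplus_kU(\fn)L_{-1}^kx$. Let $U(\fn)_d$ be the part of weight $d$, and put $M^d=U(\fn)_{\geq d}M$. Thus $M^d/M^{d+1}=U(\fn)_d\otimes\CC[L_{-1}]$.

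Let $E$ be $L_n$ with $n\geq1$, or $G_n$ with $n\geq0$. Commute $E$ through a monomial of $U(\fn)$. A bracket that lies in $\fn$ or in $\CC L_0+\CC$ lowers the filtration degree by at most $n$, while one that equals a multiple of $L_{-1}$ lowers it by $n+1$. Any other bracket is again an operator of the type of $E$, and we commute it further. Hence $EM^d\subset M^{d-n-1}$, and the induced map on graded pieces has the form $\partial_E\otimes L_{-1}$. Terms of $\partial_E$ involving several brackets lower the PBW degree by at least two. So the PBW symbol of $\partial_E$ is a non-zero multiple of the derivative with respect to $L_{-n-1}$, respectively $G_{-n-1}$. These elements form a basis of $\fn$. Therefore the $\partial_E$ have no common kernel in $U(\fn)_d$ for $d>0$.

Let $K\subset M$ be a non-zero submodule, and take $d$ maximal with $K\subset M^d$. By the above, $d=0$. So $L_{-1}^kx\in K+\fn M$ for some $k$. Since $L_{-1}$ preserves $K+\fn M$, this subspace has finite codimension.
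\end{proof}

\subsection{The crossed tensor structure}

\begin{prop}\label{prop:tensor}
The category $\cO(A)$ is a braided $\ZZ/2\ZZ$-crossed monoidal category, and $\bt$ preserves cokernels. If $A=\tV$ or $c\neq0$, then $W\mapsto W^{\bar0}$ is a monoidal equivalence $\cO(A)\to\cC_1(B)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:C1}, $A$ is a commutative superalgebra in $\cC_1(B)$, and $\cO(A)$ consists of the untwisted and parity-twisted $A$-modules that lie in $\cC_1(B)$. These are the untwisted and twisted module objects for $A$ \cite[Section 4.2]{Mc1}, and such objects form a braided $\ZZ/2\ZZ$-crossed category \cite[Section 2.2]{Mc1}. The ambient category in \cite{CKM,Mc1} is assumed to be abelian. For these constructions, however, one only uses that cokernels exist and are preserved by $\bt$. This holds in $\cC_1(B)$, which is closed under quotients, by the universal property of $\bt$.

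Assume that $A=\tV$ or $c\neq0$. Put $E=A^{\bar1}\bt_BA^{\bar1}$, with intertwining operator $\mathcal Y$ for $E\bt_BE$. The multiplication $\mu:E\to B$ is onto, because $\psi_{(0)}\psi=\vac$ and $\tau_{(2)}\tau=\frac23c\vac$. Associativity of $A$, used twice, gives $\mu\bt\id_E=\id_E\bt\mu$ as maps $E\bt_BE\to E$. Applied to $\mathcal Y(e_1,u)e_2$, this reads
\[
Y(\mu e_1,u)e_2=e^{uL(-1)}Y(\mu e_2,-u)e_1,
\]
where $L(-1)$ is the translation operator of $B$. Taking $\mu e_1=0$ and $\mu e_2=\vac$ gives $e_1=0$. So $\mu$ is an isomorphism, and induction $A\bt_B-$ is a monoidal equivalence from $\cC_1(B)$ to the category of graded module objects, with inverse $W\mapsto W^{\bar0}$.

Since $A^{\bar1}$ is invertible, its double braiding with $U\in\cC_1(B)$ is $\id\bt\sigma$ for an automorphism $\sigma$ of $U$. The hexagon axiom and $E\cong B$ give $\sigma^2=\id$. The two eigenspaces of $\sigma$ induce to an untwisted and a parity-twisted module. So every graded module object lies in $\cO(A)$.
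\end{proof}

On NS modules, this is the tensor structure of \cite{CMOY} by \cite{CKM}, and it is preserved by $W\mapsto W\otimes F$. We now describe $W_1\bt W_2$ concretely when $W_1$ is a Ramond module.

Let $W_2$ and $W_3$ lie in the sectors $\epsilon$ and $1-\epsilon$. Put
\[
\rho=(u-1)^{1/2}u^{\epsilon/2},\qquad\cP^{\bar0}=\CC[u^{\pm1},(u-1)^{-1}],\qquad\cP^{\bar1}=\rho\,\cP^{\bar0}.
\]
Fix branches of $\rho$ near $\infty$, $1$ and $0$ by continuation along the paths that define the associativity and braiding isomorphisms. An even linear map $I:W_1\otimes W_2\to\overline{W_3}$ is \emph{compatible} with a parity-homogeneous $v\in A$ if, for all $f\in W_3'$, $w_1$ and $w_2$, the series
\[
\langle f,Y(v,u)I(w_1\otimes w_2)\rangle,\quad\langle f,I(Y(v,u-1)w_1\otimes w_2)\rangle,\quad(-1)^{|v||w_1|}\langle f,I(w_1\otimes Y(v,u)w_2)\rangle
\]
are the expansions at $\infty$, $1$ and $0$ of one element of $\cP^{|v|}$. We call $I$ an \emph{intertwining map} if it is compatible with all $v$. By the residue theorem and its converse, compatibility with $v$ means that
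\begin{equation}\label{eq:ward}
v[\xi]_\infty I(w_1\otimes w_2)=I(v[\xi]_1w_1\otimes w_2)+(-1)^{|v||w_1|}I(w_1\otimes v[\xi]_0w_2)
\end{equation}
for all $\xi\in\cP^{|v|}$. Here $v[\xi]_z=\Res_y\xi(z+y)Y(v,y)$ for $z=0,1$, and $v[\xi]_\infty=\Res_u\xi(u)Y(v,u)$ with $\xi$ expanded in decreasing powers of $u$.

\begin{lemma}\label{lem:intw}
For objects of $\cO(A)$, the space $\Hom(W_1\bt W_2,W_3)$ is naturally the space of intertwining maps. For arbitrary modules, a map compatible with the generators of $A$ is an intertwining map.
\end{lemma}

\begin{proof}
A morphism $W_1\bt W_2\to W_3$ is a $P(1)$-intertwining map of $B$-modules for which the three actions of $A$ agree. This says that the three series above are analytic continuations of one another \cite[Sections 2.3 and 3.4]{CKM}. After division by $\rho$ when $v$ is odd, the resulting multivalued function on $\CC\setminus\{0,1\}$ is meromorphic at $0$, $1$ and $\infty$. It is therefore rational. The converse is immediate.

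Suppose $I$ is compatible with $v_1$ and $v_2$, and let $N$ be their order of locality. Consider
\[
H=(u_1-u_2)^N\langle f,Y(v_1,u_1)Y(v_2,u_2)I(w_1\otimes w_2)\rangle.
\]
The coefficient of each power of $u_1$ lies in $\cP^{|v_2|}$. Its poles at $0$ and $1$ are bounded in terms of $v_2,w_1,w_2$, and its pole at $\infty$ is uniformly bounded by locality. The same holds with the variables exchanged, so $H\in\cP^{|v_1|}\otimes\cP^{|v_2|}$. Expanding one variable at a time, we see that the expansions of $H$ at $(1,1)$ and $(0,0)$ are given by the same product of fields acting on $w_1$ and on $w_2$. In either sector,
\[
j!\,Y\big((v_1)_{(N-1-j)}v_2,u\big)=\partial_{u_1}^j\big((u_1-u_2)^NY(v_1,u_1)Y(v_2,u_2)\big)\big|_{u_1=u_2=u}.
\]
So $I$ is compatible with every $(v_1)_{(n)}v_2$.
\end{proof}

The next construction is a twisted form of those of Kazhdan-Lusztig \cite{KL} and Nahm \cite{Nah}; compare \cite[Section 4]{CR}. Let $\widehat\fa$ be the completion of $\fa$, in the sector $1-\epsilon$, that allows infinite sums of negative modes. Say that an element has \emph{order} at least $d$ if it involves only modes of index at most $-d$, where $1$ has index $0$.

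The elements $1$ and $a[\xi]=a[\xi]_\infty$, for generators $a$, span a dense subalgebra $\fg\subset\widehat\fa$. The right side of \eqref{eq:ward} makes $T=W_1\otimes W_2$ a $\fg$-module, the central terms matching by the residue theorem. By Lemma \ref{lem:intw}, intertwining maps are the even $\fg$-homomorphisms $T\to\overline{W_3}$.

Let $\fg_-\subset\fg$ be the part of positive order. By partial fractions, it has the basis
\begin{equation}\label{eq:basis}
\omega[1],\quad\omega[g],\quad\tau[\rho g],\quad\psi[\rho^{-1}g]\qquad\big(g=(u-1)^{-j}\text{ or }u^{-j},\ j\geq1\big),
\end{equation}
together with $\psi[\rho^{-1}]$ if $\epsilon=1$. The elements involving $\psi$ are omitted if $A=V$. Filter $T$ by the real part of $\mathrm{wt}\,w_1+\frac32\mathrm{wt}\,w_2$. Expanding at $0$ and $1$, we find:
\begin{itemize}
\item[$(*)$] Up to non-zero scalars, the leading terms of the operators \eqref{eq:basis} are the modes in $\fn$ acting on $W_1$ and the negative modes other than $G_{-1/2}$ acting on $W_2$. Each occurs once.
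\end{itemize}

\begin{prop}\label{prop:Z}
Let $W_1$ be a $C_1$-cofinite Ramond module, and let $W_2$ be finitely generated. Then there is a universal intertwining map $T\to\overline Z$, where $Z=Z(W_1,W_2)$ is finitely generated and $Z/\fa_-Z=T/\fg_-T$. If $T$ is free over $U(\fg_-)$, then $Z$ is free over $U(\fa_-)$. If $W_2\in\cO(A)$, then $Z=W_1\bt W_2$.
\end{prop}

\begin{proof}
By $(*)$ and Proposition \ref{prop:C1}, $T/\fg_-T$ is finite dimensional. Let $U^d\subset U(\fg_-)$ be spanned by the products of total order at least $d$, and put $T^d=U^dT$. The associated graded space is a quotient of $U(\fa_-)\otimes T/\fg_-T$, and equals it if $T$ is free.

An element of $\fg$ of order at least $m$ maps $T^d$ into $T^{d+m}$. Hence $\widehat\fa$ acts on $\widehat T=\varprojlim T/T^d$. So does the conformal weight operator, whose fermionic part $\sum_{r>0}r\psi_{-r}\psi_r$ converges. Its eigenvalues on the graded piece of degree $d$ are eigenvalues on $T/\fg_-T$ shifted by $d$. So $\widehat T$ is the product of finite-dimensional generalized eigenspaces, and their direct sum $Z$ is a module with the stated properties. A $\fg$-homomorphism $T\to\overline{W_3}$ is continuous because $W_3$ is lower bounded. It therefore comes from a unique homomorphism $Z\to W_3$.

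If $W_2\in\cO(A)$, then $Z\in\cO(A)$ by Theorem \ref{thm:known}(2) and Proposition \ref{prop:C1}. Lemma \ref{lem:intw} then gives $Z=W_1\bt W_2$.
\end{proof}

\subsection{The basic Ramond modules}

In this subsection $A=\tV$. Let $x$ be the generator of $\sM_{2,1}=M^{\Ra}(\lambda_{2,1})$. A direct calculation shows that $(L_{-1}-2\alpha_+\widetilde G_{-1})x$ is singular and is an eigenvector of $\widetilde G_0$. Define
\[
X_+=\sM_{2,1}\big/\big\langle(L_{-1}-2\alpha_+\widetilde G_{-1})x\big\rangle.
\]
By the PBW theorem, $X_+$ is free over $U(\fn)$ on $x$ and $\psi_0x$. So it is $C_1$-cofinite. Exchanging $t$ with $t^{-1}$ and $\alpha_+$ with $\alpha_-$ gives a quotient $X_-$ of $\sM_{1,2}$. Every statement about $X_+$ below has a counterpart for $X_-$, with the two indices exchanged.

Consider the even field
\[
N(u)=\sum_nN_nu^{-n-2}=L(u)+(2t-1)L^F(u)-2\sqrt2\,i\alpha_+G(u)\psi(u).
\]
For $t\neq-1$, it is a multiple of one of the two commuting Virasoro fields in $\tV$ from \cite{CGL} and \cite[Appendix A]{CMOY}. For any module $W$, the operator $N_0$ acts on $W/\fa_-W$ by
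\begin{equation}\label{eq:N0}
L_0\quad(\NS),\qquad\qquad(\widetilde G_0-\alpha_+)^2+\tfrac c{24}-\tfrac1{16}\quad(\text{Ramond}).
\end{equation}
In particular $N_0x=0$. Since $L^F_{-1}x=\frac12\psi_{-1}\psi_0x$ and $8\alpha_+\lambda_{2,1}=2t-1$, we also have in $X_+$
\[
N_{-1}x=(L_{-1}-2\alpha_+\widetilde G_{-1})x+\big(t-\tfrac12-4\alpha_+\lambda_{2,1}\big)\psi_{-1}\psi_0x=0.
\]
So \eqref{eq:ward} with $\xi=u$ shows that every intertwining map on $X_+\otimes W$ satisfies
\begin{equation}\label{eq:conserved}
N_0I(x\otimes w)=I(x\otimes N_0w).
\end{equation}

\begin{prop}\label{prop:verma}
The module $X_+\otimes\sM_{r,s}$ is free over $U(\fg_-)$, and $Z(X_+,\sM_{r,s})$ has a Verma flag with factors $\sM_{r-1,s}$ and $\sM_{r+1,s}$.
\end{prop}

\begin{proof}
A finitely generated module $Z$ that is free over $U(\fa_-)$ has a Verma flag, whose factors correspond to the composition factors of $Z/\fa_-Z$ under the zero modes. Let $M$ be a Verma module with even generator $w$, and put $T=X_+\otimes M$.

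Let $M=M^{\NS}(\lambda)$. By $(*)$ and the PBW theorem, $T$ is free on the four tensors of $x,\psi_0x$ with $w,G_{-1/2}w$. The operators $\psi[\rho^{-1}]$ and $\tau[\rho]$ induce $\psi_0$ and $G_0$ on $T/\fg_-T$. Their leading terms are multiples of $\psi_0\otimes1$ and $1\otimes G_{-1/2}$. Hence $x\otimes w$ generates $T/\fg_-T$ under the zero modes, and it generates the two-dimensional even part over $\CC[\widetilde G_0]$. By \eqref{eq:N0} and \eqref{eq:conserved}, it is killed by $(\widetilde G_0-\alpha_+)^2-\lambda^2$. So this is the characteristic polynomial, and the factors are
\[
M^{\Ra}(\lambda+\alpha_+)\quad\text{and}\quad M^{\Ra}(\alpha_+-\lambda)=\Pi M^{\Ra}(\lambda-\alpha_+).
\]

Let $M=M^{\Ra}(\lambda)$. The leading term of $\psi[\rho^{-1}]$ is now a combination of $\psi_0\otimes1$ and $1\otimes\psi_0$ with non-zero coefficients. So $T$ is free on the even vector $x\otimes w$ and the odd vector $x\otimes\psi_0w$. The $\widetilde G_0$-eigenvalues of $w$ and $\psi_0w$ are $\lambda$ and $-\lambda$. By \eqref{eq:N0} and \eqref{eq:conserved}, the factors are
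\[
M^{\NS}(\lambda-\alpha_+)\quad\text{and}\quad\Pi M^{\NS}(\lambda+\alpha_+).
\]
The construction commutes with $\Pi$, so the definition of $\sM_{r,s}$ gives the result.
\end{proof}

\begin{prop}\label{prop:class}
Define additive operators by $\sigma_+[\sM_{r,s}]=[\sM_{r-1,s}]+[\sM_{r+1,s}]$ and $\sigma_-[\sM_{r,s}]=[\sM_{r,s-1}]+[\sM_{r,s+1}]$. Then $[X_+^{\bt m}\bt X_-^{\bt n}]=\sigma_+^m\sigma_-^n\chi_{1,1}$ for all $m,n\geq0$.
\end{prop}

\begin{proof}
Suppose $W\in\cO(\tV)$ has a resolution $0\to M_1\to M_0\to W\to0$, where each $M_i$ has a finite flag of modules $\sM_{r,s}$. The unit $\tV$ has such a resolution. By Propositions \ref{prop:Z} and \ref{prop:verma}, $Z_i=Z(X_\pm,M_i)$ has a Verma flag and class $\sigma_\pm[M_i]$. By universality, $Z_1\to Z_0\to X_\pm\bt W\to0$ is exact.

Since $W$ has rank $0$, the modules $M_0$ and $M_1$ have equal rank, and so do $Z_0$ and $Z_1$. As $X_\pm\bt W$ has rank $0$, so does the kernel of $Z_1\to Z_0$. By Lemma \ref{lem:rank}, a non-zero submodule of a module with a Verma flag cannot have rank $0$. So $X_\pm\bt W$ has a resolution of the same kind, and its class is $\sigma_\pm[W]$.
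\end{proof}

\subsection{Finite length and rigidity}

\begin{theorem}\label{thm:finite}
For every $c$ and in both sectors, an $A$-module is $C_1$-cofinite if and only if it is $C_1$-cofinite over $B$, if and only if it has finite length and no Verma composition factor.
\end{theorem}

\begin{proof}
The first equivalence is Proposition \ref{prop:C1}. For the second, Theorem \ref{thm:known}(4) leaves the Ramond sector. Neither condition changes when we forget the grading of a Ramond $V$-module, so we may take $A=\tV$. The functor $W\mapsto W/\fn W$ is right exact. By Lemma \ref{lem:rank}, it therefore remains to show that a $C_1$-cofinite Ramond module $W$ has finite length.

We first find Ramond modules $X,Y\in\cO(\tV)$ and a surjection $e:Y\bt X\to\tV$. The module $X_+\bt X_+$ has class $\chi_{1,1}+\chi_{3,1}$, and it is filtered by quotients of $\sM_{1,1}$ and $\sM_{3,1}$. The even parts of these two Verma modules have weights in $\ZZ$ and $t+\ZZ$. If $t\notin\ZZ$, the first quotient is thus a direct summand of class $\chi_{1,1}$, and so is $\tV$. If $t^{-1}\notin\ZZ$, use $X_-$ instead. If $t=\pm1$, then $\tV$ is simple and self-contragredient. In this case let $X$ be the simple quotient of $X_+$, let $Y=X'$, and let $e$ be the evaluation. The module $X'$ is simple and has the character of $X$, so it lies in $\cO(\tV)$ by Lemma \ref{lem:rank}.

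Let $U_1\subsetneq U_2$ be submodules of $W$. We claim that the surjection
\[
X\bt(W/U_1)\longrightarrow X\bt(W/U_2)
\]
is not injective. Choose a non-zero highest-weight submodule $H\subset U_2/U_1$, with inclusion $\iota:H\to W/U_1$. It lies in $\cO(\tV)$ by Lemma \ref{lem:rank}. If the claim failed, then $\id_X\bt\iota=0$, and hence
\[
\iota\circ(e\bt\id_H)=(e\bt\id)\circ(\id_{Y\bt X}\bt\iota)=0.
\]
This is impossible, because $e\bt\id_H$ maps onto $H$.

The length of $W$ is therefore at most that of $X\bt W$. The latter is a $C_1$-cofinite NS module, so it has finite length by Theorem \ref{thm:known}(4).
\end{proof}

\begin{theorem}\label{thm:crossed}
For every $c$, the category $\cO(A)$ is a locally finite abelian braided $\ZZ/2\ZZ$-crossed tensor category, closed under contragredients. It is tensor equivalent to $\cC_1(B)$ if $A=\tV$ or $c\neq0$. It is rigid if and only if $c$ is not minimal.
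\end{theorem}

\begin{proof}
The last condition in Theorem \ref{thm:finite} passes to subquotients and contragredients. With Proposition \ref{prop:tensor}, this proves everything except the statement on rigidity. If $c$ is not minimal, then $c\neq0$ and $A$ is simple and self-contragredient. Hence $B$ is too, and Theorem \ref{thm:known}(3) applies. If $c$ is minimal, the unit object has only scalar endomorphisms but is not simple. This rules out rigidity \cite[Theorem 4.3.8]{EGNO}.
\end{proof}

\section{Fusion rules}

Put $\cC=\cO(\tV)$, with unit $\vac=\tV$ and with the braiding, twist $\theta$ and contragredients of $\cC_1(\tV^{\bar0})$. Every simple object is self-contragredient. In the Ramond sector, this holds because $\widetilde G_0$ acts on the lowest weight space as the zero mode of a primary field of weight $2$. The results of this section do not use Theorem \ref{thm:known}(3).

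\subsection{Factoring out the minimal model}

Let $\iota:J\to\vac$ be the inclusion of the simple ideal of $\tV$, so that $J=\vac$ unless $c$ is minimal. Let $\cN\subset\cC$ consist of the modules annihilated by $J$, that is, those for which $\mu_W=\iota\bt\id_W:J\bt W\to W$ is zero. Its simple objects are the minimal model modules. The next lemma uses the formalism of almost ring theory \cite{GR}. For the role of minimal model modules in related Virasoro and triplet categories, see \cite{MS,TW}.

\begin{lemma}\label{lem:quotient}
The subcategory $\cN$ is a Serre subcategory. The quotient $\bC=\cC/\cN$ is a braided monoidal category with right exact tensor product and simple unit. The functor $Q=J\bt J\bt-$ induces a left adjoint $\bC\to\cC$ of the quotient functor. Moreover:
\begin{enumerate}
\item $\Hom_{\bC}(W_1\bt W_2,\vac)\cong\Hom_{\bC}(W_1,W_2')$.
\item If $S,S'\notin\cN$ are simple and $K\in\cN$, then $K\bt S=0$ and $S\bt S'\cong Q(S\bt S')$.
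\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\iota\bt\id$ and $\id\bt\iota$ from $J\bt J$ to $J$ agree, since they agree after composition with $\iota$. They are onto, since $J$ is simple and is not a minimal model module. So $\mu_{J\bt W}=\id_J\bt\mu_W$, and this map is onto. It follows that $\mu_W=0$ if and only if $J\bt W=0$, and that the kernel and cokernel of $\mu_W$ lie in $\cN$. The first description of $\cN$ shows that it is closed under subquotients, and the second that it is closed under extensions.

If $f$ is onto with kernel in $\cN$, then $\id_J\bt f$ is an isomorphism. If $f:W_1\to W_2$ is injective with cokernel in $\cN$, then $\id_J\bt f$ is onto and its kernel lies in $\ker\mu_{W_1}$. So $Qf$ is an isomorphism in both cases. Also, the natural map $QW\to W$ is invertible in $\bC$. Hence $f$ is invertible in $\bC$ if and only if $Qf$ is invertible in $\cC$. This condition is stable under tensor products, so the tensor structure descends to $\bC$. It also follows that $\Hom_{\bC}(W_1,W_2)=\Hom_\cC(QW_1,W_2)$.

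In $\bC$ we have $\vac\cong J\cong J'\cong\vac'$. So the unit is simple, and (1) follows from the symmetry $\Hom_\cC(QW_1\bt W_2,\vac')\cong\Hom_\cC(QW_1,W_2')$ of intertwining operators \cite{HLZ}. For (2), the map $\mu_S$ is onto, so $K\bt S$ is a quotient of $K\bt J\bt S=0$. The map $QS\to S$ is onto with kernel in $\cN$. It therefore becomes an isomorphism after tensoring with $S'$.
\end{proof}

By Theorem \ref{thm:chars}, characters determine composition factors in $\bC$ up to parity. In particular, an object of class $\chi_{r,s,n}$ modulo $\cN$ is simple in $\bC$, and is $\sL_{r,s,n}$ or $\Pi\sL_{r,s,n}$.

\subsection{The skein relation}

We obtain the duality of $X_\pm$ from the braiding, without computing a four-point function. The braiding is also the source of rigidity in \cite{EP,Mc2}, by a different argument.

\begin{prop}\label{prop:skein}
The object $X_\pm$ is rigid and self-dual in $\bC$, with $\mathrm{ev}\circ\mathrm{coev}=-\zeta_\pm-\zeta_\pm^{-1}$. Its self-braiding is $\kappa+\kappa^{-1}\mathrm{coev}\circ\mathrm{ev}$ for a square root $\kappa$ of $\zeta_\pm$.
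\end{prop}

\begin{proof}
We treat $X=X_+$. Its class is $\chi_{2,1}$, which is $\chi_{2,1,0}$ if $q\geq2$ and $\chi_{1,1,1}$ if $q=1$. So $X$ is simple in $\bC$. Put $Z=X\bt X$, with self-braiding $R$. By Lemma \ref{lem:quotient}(1), $\Hom_{\bC}(Z,\vac)$ is spanned by an epimorphism $e$. Its kernel has class $\chi_{3,1}$, which equals
\[
\chi_{3,1,0}\ \ (q\geq3),\qquad\chi_{1,1,1}+\chi_{1,1,0}\ \ (q=2),\qquad\chi_{1,1,2}\ \ (q=1).
\]

We claim that $R=\kappa+\eta\circ e$ for a scalar $\kappa$ and a morphism $\eta:\vac\to Z$. If $q\neq2$, this holds because $\ker e$ is simple and is preserved by $R$. Let $q=2$, so that $t\in2\ZZ$. By Proposition \ref{prop:verma}, $Z$ is filtered in $\cC$ by quotients of $\sM_{1,1}$ and $\sM_{3,1}$, whose lowest weights are $0$ and $t-\frac12$. We may take the submodule in this filtration to be the one generated by the lower of these weight spaces. Then $R$ preserves the filtration and acts by scalars on both pieces. If $\kappa$ is the scalar on the quotient of $\sM_{3,1}$, then $R-\kappa$ factors through the quotient of $\sM_{1,1}$. The class of $Z$ shows that it has no composition factor of lowest weight $\frac12$. So this piece is a quotient of $\tV$, and is $\vac$ or $0$ in $\bC$. The claim follows.

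The object $\ker e$ has a composition factor that is not one of $\tV$. Its even part has weights in $t+\ZZ$, since it occurs in $\chi_{3,1}$. The even part of $X$ has weights in $\frac{3t-1}8+\ZZ$. So the balancing equation $\theta_Z=R^2(\theta_X\bt\theta_X)$ gives $\kappa^2=e^{2\pi i(t+1)/4}=\zeta_+$.

The morphisms $e_1=e\bt\id_X$ and $e_2=\id_X\bt e$ are linearly independent. Otherwise $e\bt\id_Z$ and $\id_Z\bt e$ would be proportional. But the first vanishes on $(\ker e)\bt Z$, while the second maps this object onto $\ker e\neq0$.

Let $z=e_2(\eta\bt\id)$, $z'=e_1(\id\bt\eta)$ and $d=e\eta$; these are scalars. Naturality of the braiding gives
\[
e_1=e_2(R\bt\id)(\id\bt R)=\kappa z\,e_1+(\kappa^2+\kappa d+zz')\,e_2.
\]
So $\kappa z=1$ and $\kappa d=-\kappa^2-zz'$. In the same way, $e_2=e_1(\id\bt R)(R\bt\id)$ gives $\kappa z'=1$. Thus $\mathrm{ev}=e$ and $\mathrm{coev}=\kappa\eta$ have the required properties.
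\end{proof}

\subsection{Quantum groups and tensor products of simple modules}

\begin{theorem}\label{thm:quantum}
For every $t\in\CC^\times$, there are fully faithful exact tensor functors $\Phi_\pm:\cQ_\pm\to\bC$ with $\Phi_\pm(T_2)=X_\pm$. Their images are closed under subquotients, and in $\bC$,
\begin{equation}\label{eq:steinberg}
\Phi_+(T_r\otimes E_n)\bt\Phi_-(T_s)\cong\sL_{r,s,n}\qquad(1\leq r\leq q,\ 1\leq s\leq p).
\end{equation}
For rational $t$, we also have $\Phi_+(E_n)\cong\Pi^{n\delta}\Phi_-(E_n)$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:skein} gives a monoidal functor $\Phi^0$ on the tilting modules of $\cQ=\cQ_\pm$. If $\ell=\infty$, put $\Phi=\Phi^0$. Otherwise we extend $\Phi^0$ in the manner of \cite{Os,GN}. Let $\Phi$ be the right exact functor that agrees with $\Phi^0$ on projectives. By Proposition \ref{prop:class}, $\Phi^0(T_\ell)$ has class $\chi_{q,1}$ or $\chi_{1,p}$, so it is non-zero. It is rigid and the unit is simple, so tensoring with it is exact and faithful. Tensoring with $T_\ell$ splits every exact sequence in $\cQ$. The functors $\Phi^0(T_\ell)\bt\Phi(-)$ and $\Phi^0(T_\ell\otimes-)$ are thus right exact and agree on projectives, so they agree. Hence $\Phi$ is exact and extends $\Phi^0$. Its monoidal structure extends from the projectives by right exactness. In particular, all objects $\Phi_\pm(Y)$ are rigid.

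Write $Y_i$ for the weight spaces of $Y$. Modulo classes from $\cN$,
\begin{equation}\label{eq:classes}
[\Phi_+(Y)\bt\Phi_-(Y')]=\sum_{i,j}\dim Y_i\,\dim Y'_j\,\big([\sM_{1+i,1+j}]-[\sM_{1+i,-1+j}]\big).
\end{equation}
Indeed, both sides are additive in $Y$ and $Y'$, and they agree on tensor powers of $T_2$ by Proposition \ref{prop:class}. For $Y'=T_s$, the sum over $j$ telescopes to $\chi_{1+i,s}$. For $Y=T_r\otimes E_n$, the relation $\chi_{-i,s}=-\chi_{i,s}$ then reduces the sum to $\chi_{r,s,n}$. This proves \eqref{eq:steinberg} up to parity.

We now fix the parity. If $t\notin\QQ_{>0}$, it is read off from the term of lowest weight in $\chi_{r,s,n}$, which is the class of the Verma module covering $\sL_{r,s,n}$. Let $t\in\QQ_{>0}$. For $r=q$ we have $\chi_{q,s,n}=\chi_{(n+1)q,s}$, and the same argument applies, since classes from $\cN$ involve only Verma modules whose first index is not divisible by $q$.

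Suppose next that \eqref{eq:steinberg} holds for some $r>1$, and put $m=(n+2)q-r$. Let $S\notin\cN$ be the simple module that represents the left side for $r-1$. Since $T_{r-1}$ is a quotient of $T_2\otimes T_r$, there is a surjection $Q(X_+\bt\sS_{m,s})\to S$. It factors through $X_+\bt\sS_{m,s}$, which is the quotient of its source by an object of $\cN$. By Proposition \ref{prop:verma}, $S$ is $\sS_{m+1,s}$ or $\sS_{m-1,s}$. Its lowest weight selects the first unless $\lambda_{m,s}=0$. In that case $(m,s)=(q,p)$, and the two are isomorphic by \eqref{eq:period}. So \eqref{eq:steinberg} follows by descending induction on $r$.

By \eqref{eq:period} and \eqref{eq:classes}, $\Pi^{n\delta}\Phi_-(E_n)$ has the class of the simple object $\Phi_+(E_n)$. So the two are isomorphic. Thus each $\Phi=\Phi_\pm$ sends distinct simple objects to distinct simple objects, and is faithful. If $\ell=\infty$, it is then full. Otherwise, for simple $Y$,
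\[
\dim\Hom(\Phi(T_\ell\otimes Y),\vac)=\dim\Hom(\Phi Y,\Phi T_\ell)=\dim\Hom(T_\ell\otimes Y,\vac).
\]
So $\Hom(P,\vac)\to\Hom(\Phi P,\vac)$ is bijective for every projective $P$. By taking presentations, it is bijective for every object, and duality shows that $\Phi$ is full. Finally, a simple subobject of $\Phi Y$ comes from a simple subobject of $Y$ by fullness. Induction on length shows that the image is closed under subquotients.
\end{proof}

For $1\leq i<2q$, $1\leq j<2p$ and $k\geq0$, define the module
\begin{equation}\label{eq:P}
\sP_{i,j,k}=Q\big(\Phi_+(T_i\otimes E_k)\bt\Phi_-(T_j)\big).
\end{equation}
Recall that $Q$ is the identity unless $c$ is minimal. Put $\bar\imath=\min(i,2q-i)$ and $\bar\jmath=\min(j,2p-j)$.

\begin{theorem}\label{thm:fusion}
For every $t\in\CC^\times$, there are isomorphisms in $\cO(\tV)$
\[
\sL_{r,s,n}\bt\sL_{r',s',n'}\cong\bigoplus_{i\in I_q(r,r')}\ \bigoplus_{j\in I_p(s,s')}\ \bigoplus_{\substack{k=|n-n'|\\ k+n+n'\ \mathrm{even}}}^{n+n'}\sP_{i,j,k}.
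\]
The module $\sP_{i,j,k}$ has simple head $\sL_{\bar\imath,\bar\jmath,k}$. It equals $\sL_{i,j,k}$ if $c$ is not minimal, $i\leq q$ and $j\leq p$. If $c$ is minimal and $K,K'$ are minimal model modules, then $K\bt\sL_{r,s,n}=0$, and $K\bt K'$ is their tensor product over the simple quotient of $\tV$.
\end{theorem}

\begin{proof}
The decomposition holds in $\bC$ by \eqref{eq:steinberg} and Section \ref{sec:qg}. Applying $Q$ and Lemma \ref{lem:quotient}(2) gives it in $\cC$. The same lemma gives $K\bt\sL_{r,s,n}=0$. The module $K\bt K'$ lies in $\cN$, and intertwining maps between objects of $\cN$ are the same for $\tV$ and for $\tV/J$.

It remains to find the head of $\sP_{i,j,k}$. By adjunction, this module has no non-zero map to an object of $\cN$. We have $(p,q)\neq(2,2)$, and up to parity $E_k$ can be moved to either factor in \eqref{eq:P}. So by symmetry we may assume $p\neq2$. For $a\in\{0,1\}$, adjunction and duality give
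\begin{equation}\label{eq:head}
\Hom_\cC(\sP_{i,j,k},\Pi^a\sL_{r,s,n})\cong\Hom_{\bC}\big(\Pi^a\Phi_+(Y),\Phi_-(T_j\otimes T_s)\big),
\end{equation}
where $Y=T_i\otimes E_k\otimes T_r\otimes E_n$.

The image of a morphism on the right is $\Phi_-(Y')$ for a submodule $Y'\subset T_j\otimes T_s$. Up to parity, each of its composition factors has both the form $\sL_{*,1,*}$ and the form $\sL_{1,*,*}$. So the composition factors of $Y'$ are among the $E_m$, and $Y'$ is semisimple because $p\neq2$. Now $\Hom(E_m,T_j\otimes T_s)=\Hom(T_s\otimes E_m,T_j)$ vanishes unless $(s,m)=(\bar\jmath,0)$, when it is one dimensional.

Hence \eqref{eq:head} vanishes unless $s=\bar\jmath$, when it equals $\Hom(\Pi^a\Phi_+(Y),\vac)$. This is zero for $a=1$, since $\Pi\vac$ is not a composition factor of $\Phi_+(Y)$. For $a=0$, it is $\Hom(T_i\otimes E_k,T_r\otimes E_n)$. That space is one dimensional if $(r,n)=(\bar\imath,k)$, and zero otherwise.
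\end{proof}

For example, at $t=3$ we obtain $\sS_{1,3}\bt\sS_{1,3}\cong\sS_{1,3}\oplus\sP_{1,5,0}$, where $\sP_{1,5,0}$ is uniserial with composition factors $\sS_{1,1}$, $\sS_{2,2}$, $\sS_{1,1}$.

\subsection{Removing the free fermion}

For two NS modules, Theorem \ref{thm:fusion} is already a statement about $\cO(V)$. Apart from minimal model modules, the simple Ramond objects of $\cO(V)$ are the $D\sL_{r,s,n}$ with $r+nq+s$ odd. Their tensor products are given by Theorem \ref{thm:fusion} and the following result.

\begin{prop}\label{prop:graded}
Let $U,U'\in\cO(\tV)$ be Ramond modules, and let $W$ be a $C_1$-cofinite NS module. Then in $\cO(V)$,
\[
DU\bt W\cong D(U\bt W),\qquad DU\bt DU'\cong(U\bt U')\oplus\Pi(U\bt U').
\]
\end{prop}

\begin{proof}
Let $F^{\Ra}$ be the simple graded Ramond $F$-module. For a $V$-module $M$, let $M^\sharp$ be $M\otimes F$ or $M\otimes F^{\Ra}$, according to its sector. In the Ramond sector, $M^\sharp$ corresponds to $M$ with its grading forgotten. Hence
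\[
(DU)^\sharp\cong U\oplus\Pi U,\qquad D(M^\sharp)\cong M\oplus\Pi M,\qquad\Pi DU\cong DU\cong D\Pi U.
\]

The algebra $\fg$ for $\tV$ is the sum of the supercommuting subalgebras for $V$ and for $F$. So the construction in Proposition \ref{prop:Z} factors into those for $V$ and for $F$. By $(*)$, the space $T/\fg_-T$ for $F$ has dimension $(1|1)$ for both values of $\epsilon$. Thus $Z(F^{\Ra},F)=F^{\Ra}$ and $Z(F^{\Ra},F^{\Ra})=F\oplus\Pi F$. Therefore
\[
(DU\bt W)^\sharp\cong(U\oplus\Pi U)\bt W,\qquad(DU\bt DU')^{\oplus2}\cong(U\oplus\Pi U)\bt(U'\oplus\Pi U').
\]
Apply $D$ to the first isomorphism. Each is then the direct sum of two copies of the desired one, and the Krull-Schmidt theorem finishes the proof.
\end{proof}

\end{document}
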